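\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{notation}{Notation}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\length}{\mathrm{length}}
\newcommand{\Tot}{\mathrm{Tot}}

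\begin{document}

\title[Integral cohomology of symmetric semi-algebraic sets]
{Integral cohomology of symmetric semi-algebraic sets: an algorithm with optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a real closed field, and let $S\subset\R^k$ be defined by a quantifier-free formula in $s$ symmetric polynomials of degree at most $d$. We give an algorithm that computes all the integral cohomology groups of $S$, including their torsion, with complexity $2^{2^{O(d)}}(sk)^{O(d)}$. The algorithm of Basu and Riener computes the first $\ell+1$ rational Betti numbers with complexity $(skd)^{2^{O(d+\ell)}}$. We prove unconditionally that our exponent $O(d)$ is optimal up to a constant factor, both in $s$ and in $k$. In particular, the second cohomology group of a set defined by one symmetric inequality can have $k^{\Omega(d)}$ different elementary divisors.

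The algorithm rests on a vanishing theorem for Davis's decomposition of the integral cohomology. This theorem also gives sharp bounds on the lengths of the partitions whose Specht modules occur in the rational cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

In this paper $\R$ is a real closed field and $\D\subset\R$ is an ordered domain. Our references for semi-algebraic geometry are \cite{BCR,BPR}. We assume throughout that $d,k\geq 2$ and $s\geq 1$.

\begin{notation}[Cohomology]
For a semi-algebraic set $S\subset\R^k$, we write $\HH^i(S)$ for its cohomology with \emph{integer} coefficients, and $b_i(S)$ for the rank of this group. If $S$ is stable under the symmetric group $\Sym_k$ and $\lambda\vdash k$, then $m_{i,\lambda}(S)$ is the multiplicity of the Specht module $\mathbb{S}^\lambda$ in $\HH^i(S)\otimes\Q$.
\end{notation}

\subsection{Background and main algorithmic results}

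The cohomology of a semi-algebraic subset of $\R^k$ can be computed from a cell decomposition, at a cost doubly exponential in $k$ \cite{SS}. If the set is defined by symmetric polynomials of fixed degree, its Betti numbers may still be exponentially large, as $\{0,1\}^k$ shows. Nevertheless, several of its invariants can be computed in polynomial time.

\subsubsection{Brief history}
For emptiness, this follows from the degree principle of Timofte and Riener \cite{Timofte,Riener}. Basu and Riener treated the Euler--Poincar\'e characteristic \cite{BR17} and the Betti numbers of the orbit space \cite{BR18}, and they conjectured that the ordinary Betti numbers can be computed in polynomial time \cite{BR20}. The work closest to ours is \cite{BR22}. Its main theorem computes $b_0(S),\ldots,b_\ell(S)$ with complexity
\begin{equation}\label{eq:old}
(skd)^{2^{O(d+\ell)}},
\end{equation}
where $s$ is the number of polynomials and $d$ bounds their degrees. Basu and Rosenblum \cite{BRo} extended the representation-theoretic results of \cite{BR22} to sets that are not closed. Riener, Schabert and Vu \cite{RSV} decide whether two points lie in the same connected component with complexity $s^dk^{d^2}d^{O(d^2)}$.

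These results say nothing about torsion, and they do not determine how the exponent has to grow with $d$. We address both questions.

\subsubsection{Notation}
We write $\D[X_1,\ldots,X_k]^{\Sym_k}_{\leq d}$ for the symmetric polynomials of degree at most $d$. For a finite set $\cP$ of polynomials, a \emph{$\cP$-formula} is a Boolean combination of atoms $P=0$, $P>0$, $P<0$ with $P\in\cP$. The set that it defines is a \emph{$\cP$-semi-algebraic set}.

As in \cite{BPR,BR22}, \emph{complexity} means the number of arithmetic operations and comparisons in $\D$, and we leave the length of the input formula out of the bounds. Our algorithm uses that formula only by evaluating it on $(sd)^{O(d)}$ sign conditions.

\subsubsection{Main algorithmic results}

\begin{theorem}\label{thm:alg}
There is an algorithm whose input is a set $\cP\subset\D[X_1,\ldots,X_k]^{\Sym_k}_{\leq d}$ of $s$ polynomials and a $\cP$-formula defining $S\subset\R^k$, and which computes for every $i$:
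\begin{enumerate}[(a)]
\item the number $b_i(S)$ and a list of pairs of positive integers $(q_j,\mu_j)$ such that
\[
\HH^i(S)\cong\Z^{b_i(S)}\oplus\bigoplus_j(\Z/q_j\Z)^{\mu_j};
\]
\item all the non-zero multiplicities $m_{i,\lambda}(S)$.
\end{enumerate}
Its complexity is at most
\[
2^{2^{O(d)}}(sk)^{O(d)}.
\]
If $\D=\Z$ and the coefficients have at most $\tau$ bits, then its bit complexity is at most $\tau^{O(1)}2^{2^{O(d)}}(sk)^{O(d)}$.
\end{theorem}

By the universal coefficient theorem, this also gives the integral homology and the Betti numbers over every field. The next theorem shows that the exponent cannot be sublinear in $d$.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[(a)]
\item There is an absolute constant $c>0$ with the following property. For all $k\geq d\geq 1/c$ and $s\geq1$, there is a set $S\subset\Real^k$, defined by at most $s$ polynomials in $\Z[X_1,\ldots,X_k]^{\Sym_k}_{\leq d}$, such that $\HH^2(S)$ has the direct summand
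\[
\bigoplus_{h=1}^{N}\Z/2^h\Z,\qquad N=\left\lfloor\frac{\max(s,k)}{d}\right\rfloor^{\lfloor cd\rfloor}.
\]
\item Assume the Exponential Time Hypothesis, and let $\D=\Z$. Then no algorithm computes $b_0(S)$ on inputs of total length $\mathsf{L}$ in time $f(d)\mathsf{L}^{o(d)}$ with $f$ computable.
\end{enumerate}
\end{theorem}

\begin{remark}[Optimality]
A finite cyclic group has at most one elementary divisor that is a power of $2$. So for the sets in Theorem~\ref{thm:lower}(a), every list as in Theorem~\ref{thm:alg}(a) has at least $N$ entries. For each large fixed $d$, the complexity of computing the integral cohomology is therefore $(sk)^{\Theta(d)}$, and it is $k^{\Theta(d)}$ for $s=1$.

We do not claim that the factor $2^{2^{O(d)}}$ is optimal, and we do not prove a bound $(skd)^{O(d)}$ uniformly in $d$. For $k\leq d$ the problem already contains the non-symmetric one. Indeed, a bounded subset of $\Real^n$ defined by quadratic polynomials can be moved affinely into the interior of the image of the first $n$ power sums. Its preimage in $\Real^n$ is then defined in degree $2n$ and consists of $n!$ copies of it.
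\end{remark}

\subsection{Structural and representation-theoretic results}

\begin{notation}[The Weyl chamber]
Put $[k-1]=\{1,\ldots,k-1\}$, and let $g_j=X_{j+1}-X_j$, $j\in[k-1]$, be the \emph{gaps}. The chamber $\W\subset\R^k$ is the set where all gaps are non-negative. For $A\subset[k-1]$, let
\[
F_A=\{x\in\W\mid g_j(x)=0\text{ for all }j\notin A\}.
\]
This face has dimension $|A|+1$, and $F_A^\circ$ denotes its relative interior. For $S\subset\R^k$ and $T\subset[k-1]$, let
\[
S_k=S\cap\W,\qquad S_k^T=\{x\in S_k\mid g_j(x)=0\text{ for some }j\in T\}.
\]
A \emph{run} of $T$ is a maximal interval of $[k-1]$ that is contained in $T$ or in $T^c=[k-1]\setminus T$. Thus there are at most $2k^{d-2}$ sets with fewer than $d$ runs.
\end{notation}

Let $p_m=\sum_iX_i^m$ and $\pi=(p_1,\ldots,p_d):\R^k\to\R^d$. We call $S$ \emph{$d$-saturated} if $S=\pi^{-1}(\pi(S))$. A symmetric polynomial of degree at most $d$ is a polynomial in $p_1,\ldots,p_d$, so the sets in Theorem~\ref{thm:alg} are $d$-saturated.

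If $S$ is symmetric, closed and bounded, then by a theorem of Davis, $\HH^i(S)$ is a direct sum of copies of the $2^{k-1}$ groups $\HH^i(S_k,S_k^T)$. Almost all of these groups vanish.

\begin{theorem}\label{thm:van}
Let $S\subset\R^k$ be a closed, bounded and $d$-saturated semi-algebraic set, and let $T\subset[k-1]$. Then $\HH^i(S_k,S_k^T)=0$ in each of the following cases:
\begin{enumerate}[(a)]
\item $T$ has at least $d$ runs;
\item $i\leq|T|-d$ or $i\geq|T|+d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:length}
Let $S$ be a $\cP$-semi-algebraic set with $\cP\subset\R[X_1,\ldots,X_k]^{\Sym_k}_{\leq d}$. If $m_{i,\lambda}(S)\neq0$, then
\[
\length(\lambda)\leq i+d,\qquad \lambda_1\leq k-i+d-1.
\]
Each of these bounds is attained for every $d\geq2$.
\end{corollary}

\subsection{Improvements over prior work}
The bound in Theorem~\ref{thm:alg} is at least as good as \eqref{eq:old} for all values of the parameters. It covers all cohomological degrees and integer coefficients, and it lowers the exponent of $sk$ from $2^{O(d+\ell)}$ to $O(d)$. Corollary~\ref{cor:length} improves the bounds $i+2d-2$ and $k-i+d$ of \cite[Theorem 4]{BR22}.

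The plan of combining Davis's decomposition with the topology of Vandermonde varieties is taken from \cite{BR22}. That paper also contains a rational version of Theorem~\ref{thm:van}(b) for Vandermonde varieties, with $|T|-2d+2$ in place of $|T|-d$. Alternating patterns related to Theorem~\ref{thm:van}(a) appear in Arnold's description of the extrema of power sums \cite{Arnold} and in the work of Lien and Schabert on hyperbolic slices \cite{LS}. The idea of replacing one global triangulation by many local ones, joined in a truncated double complex, comes from Basu's work on arrangements \cite{Basu03}.

Section~\ref{sec:prelim} collects the known results that we use, and Section~\ref{sec:outline} gives an outline and two examples. Theorem~\ref{thm:van} and Corollary~\ref{cor:length} are proved in Section~\ref{sec:van}, Theorem~\ref{thm:alg} in Section~\ref{sec:alg}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

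\section{Mirrored spaces and Vandermonde varieties}\label{sec:prelim}

We prove and quote topological statements over $\Real$, and use them over every real closed field. This is justified in the usual way. Apply Hardt's triviality theorem \cite[\S9.3]{BCR} to the family of all inputs of a given format. It divides the space of coefficients into finitely many pieces, defined over the real algebraic numbers, on which the semi-algebraic type of the sets involved is constant. The Tarski--Seidenberg principle then applies.

\subsection{The decomposition of Davis}
Let $\beta(T)$ be the number of permutations in $\Sym_k$ with descent set $T$. Let $\kappa(\lambda,T)$ be the number of standard Young tableaux of shape $\lambda$ with descent set $T$. Here $j$ is a descent of a tableau if $j+1$ lies in a lower row than $j$.

\begin{theorem}[{\cite{Davis87}, \cite[\S8.1 and Theorem 15.4.3]{Davis08}}]\label{thm:davis}
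For a closed and bounded symmetric semi-algebraic set $S\subset\R^k$,
\[
\HH^i(S)\cong\bigoplus_{T\subset[k-1]}\HH^i(S_k,S_k^T)^{\beta(T)},
\qquad
m_{i,\lambda}(S)=\sum_{T\subset[k-1]}\kappa(\lambda,T)\operatorname{rank}\HH^i(S_k,S_k^T).
\]
\end{theorem}

Davis states these results for homology, and the forms above follow by universal coefficients. He expresses the second one through the modules $\Psi_T$ of Solomon \cite{Solomon}. The sum $\bigoplus_{T'\subset T}\Psi_{T'}$ is the permutation module on the cosets of the subgroup generated by the transpositions $(j,j+1)$, $j\notin T$. So by Young's rule, the multiplicity of $\mathbb{S}^\lambda$ in $\Psi_T$ is $\kappa(\lambda,T)$.

\begin{lemma}\label{lem:tableaux}
If $T$ has fewer than $d$ runs, then $\beta(T)$ and all the non-zero $\kappa(\lambda,T)$ can be computed with $k^{O(d)}$ bit operations.
\end{lemma}

\begin{proof}
Consider a standard tableau with descent set $T$, and a run $\{a,\ldots,a'-1\}$. The entries $a,\ldots,a'$ form a horizontal or a vertical strip, so they occupy at most one diagonal box. Hence the tableau has fewer than $d$ diagonal boxes. Such a shape is determined by its first $d$ rows and columns, so there are at most $(k+1)^{2d}$ such shapes of size at most $k$.

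We count the tableaux by adding $1,\ldots,k$ in turn, remembering only the current shape and the row of the last entry. Finally $\beta(T)=\sum_\lambda\kappa(\lambda,T)\dim\mathbb{S}^\lambda$ by the Robinson--Schensted correspondence, and the dimensions are given by the hook length formula. All these numbers are at most $k!$.
\end{proof}

\subsection{Vandermonde varieties}
The restrictions of the $p_m$ to a face $F_A$ are power sums in $|A|+1$ variables with positive weights. The theorem of Arnold, Givental and Kostov on such power sums gives the following.

\begin{theorem}[{\cite{Arnold,Givental}, \cite[Theorem 1.1]{Kostov}}]\label{thm:agk}
For every $A\subset[k-1]$ and $y\in\Real^d$, the set $\pi^{-1}(y)\cap F_A$ is empty or contractible.
\end{theorem}

For $d\geq|A|+1$ this set has at most one point. We also use Smale's form of the Vietoris theorem \cite{Smale}: a proper semi-algebraic surjection between locally closed semi-algebraic sets is a homotopy equivalence if its fibers are contractible. Note that $\pi$ is proper, since $d\geq2$.

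\section{Outline of the method and two examples}\label{sec:outline}

\subsection{Outline}
Theorem~\ref{thm:van}(a) is proved by dividing $S_k\setminus S_k^T$ into half-open arcs, along which $d+1$ coordinates move as the roots of a polynomial with varying constant term. Part (b) follows from Theorem~\ref{thm:agk} and duality.

We are then left with polynomially many sets $T$, and for each of them with $2d-1$ degrees close to $|T|$. These degrees may be of order $k$, so a skeleton of $S$ of low dimension does not compute them. We first resolve the pair $(S_k,S_k^T)$ by the intersections of the walls indexed by $T$. In degrees close to $|T|$, only the intersections of all but $O(d)$ of these walls matter. Each such intersection has its cohomology in degrees less than $d$, and so it can be replaced by its part in a skeleton of $\W$ of dimension $O(d)$.

Two further resolutions lead to pieces that each involve one face of dimension $O(d)$ and only $O(d)$ polynomials. We decompose these pieces separately and compatibly. No cell decomposition ever involves more than $2^{O(d)}$ initial polynomials, and this is why the exponent is linear in $d$.

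\subsection{Examples}

\begin{example}[Degrees two and three]
For $d=2$, only $T=\emptyset$ and $T=[k-1]$ have fewer than $d$ runs. So only the trivial and the sign representation occur. For $d=3$, the set $T$ must be an initial or a final segment of $[k-1]$, and then $\kappa(\lambda,T)\neq0$ only for the hook $\lambda=(k-|T|,1^{|T|})$. For $k=4$ this explains the absence of $\mathbb{S}^{(2,2)}$ observed in \cite{BR22}.
\end{example}

\begin{example}[A source of torsion]\label{eg:tel}
Let
\[
C=\{(t,\ (1-t)\zeta+t\zeta^2,\ t(1-t)\zeta)\mid t\in[0,1],\ |\zeta|=1\}\subset\Real\times\mathbb{C}^2 .
\]
This is the mapping cylinder of $\zeta\mapsto\zeta^2$. Its slices at $t=0$ and $t=1$ are both $\mathbf{S}^1\times\{0\}$. Let $\mathbf{D}^2\subset\mathbb{C}$ be the closed unit disc. Define $\mathcal{X}_N$ as the set of $(h,u,v,w)\in\Real^3\times\mathbb{C}^2$ such that $h\in\Z$, $0\leq u\leq v\leq h\leq N$, and one of the following holds:
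\begin{enumerate}[(i)]
\item $u\in\Z$ and $(v-u,w)\in C$;
\item $v\in\Z$, $v-u\leq1$ and $w\in\mathbf{S}^1\times\{0\}$;
\item $v=0$ and $w\in\mathbf{D}^2\times\{0\}$.
\end{enumerate}
For fixed $h$, the point $(u,v)$ runs along the staircase $(0,0),(0,1),(1,1),\ldots,(h,h)$. Over each vertical step lies a copy of $C$, and over each horizontal step lies a product cylinder. We obtain the mapping telescope of $h$ maps of degree two, with a disc attached to its first circle. Therefore
\[
\HH^2(\mathcal{X}_N)\cong\bigoplus_{h=1}^N\Z/2^h\Z .
\]
The description of $\mathcal{X}_N$ has bounded size, apart from three integrality conditions. Section~\ref{sec:lower} shows how symmetric polynomials can impose these conditions.
\end{example}

\section{Proofs of Theorem~\ref{thm:van} and Corollary~\ref{cor:length}}\label{sec:van}

Let $S\subset\Real^k$ be compact, semi-algebraic and $d$-saturated. We write $\HH^*_c$ for cohomology with compact supports. For a compact semi-algebraic pair, $\HH^*(X,Y)\cong\HH^*_c(X\setminus Y)$.

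\subsection{Preliminary results}

\begin{lemma}\label{lem:faces}
\begin{enumerate}[(a)]
\item $\HH^i(S\cap F_A)=0$ for $i\geq d$.
\item Let $Y\subset X$ be unions of closed faces of $\W$, and suppose that $|A|\geq a$ whenever $F_A^\circ\subset X\setminus Y$. Then $\HH^i(S\cap X,S\cap Y)=0$ for $i\leq a-d$.
\end{enumerate}
\end{lemma}

\begin{proof}
A semi-algebraic subset of $\Real^d$ deformation retracts onto a compact one. By Alexander duality, it therefore has no homology and no cohomology in degrees $\geq d$.

Write $F=F_A$. The sets $F$, $S\cap F$ and $F\setminus S$ are unions of fibers of $\pi|_F$. By Theorem~\ref{thm:agk} and Smale's theorem, each is homotopy equivalent to its image in $\Real^d$. This proves (a). By the exact sequence of the pair, it also gives $\HH_j(F,F\setminus S)=0$ for $j>d$.

The cone $F$ is a topological manifold with boundary, of dimension $|A|+1$, and so is its open subset $F\setminus S$. Each is homotopy equivalent to its interior. Duality for the closed subset $S\cap F^\circ$ of the oriented manifold $F^\circ$ \cite[\S6.9]{Spanier} gives
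\[
\HH^i_c(S\cap F^\circ)\cong\HH_{|A|+1-i}(F^\circ,F^\circ\setminus S)\cong\HH_{|A|+1-i}(F,F\setminus S).
\]
So $\HH_c^i(S\cap F_A^\circ)=0$ for $i\leq|A|-d$. Part (b) follows by adding the open faces of $X\setminus Y$ to $Y$ in order of increasing dimension.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
(a) Let $1=i_0<i_1<\cdots<i_d\leq k$ be such that the first $d$ runs of $T$ are $J_a=\{i_{a-1},\ldots,i_a-1\}$, $1\leq a\leq d$. Put $\epsilon_a=1$ if $J_a\subset T$ and $\epsilon_a=-1$ otherwise, and put $\epsilon_0=-\epsilon_1$. These signs alternate.

Let $\phi$ be the map on $S_k\setminus S_k^T$ that records $\pi(x)$ and the coordinates $x_i$ with $i\notin\{i_0,\ldots,i_d\}$. We show that every non-empty fiber of $\phi$ is a half-open interval. Such an interval has $\HH_c^*=0$, so the Leray spectral sequence with compact supports will give $\HH^*_c(S_k\setminus S_k^T)=0$.

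Fix a non-empty fiber. On it, the first $d$ power sums of $x_{i_0},\ldots,x_{i_d}$ are constant. By Newton's identities,
\[
\epsilon_d\prod_{a=0}^d(Z-x_{i_a})=q(Z)-t,
\]
where the polynomial $q$ is fixed and only the number $t$ varies. By Rolle's theorem, $q'$ has real roots $\zeta_1\leq\cdots\leq\zeta_d$. Put $\zeta_0=-\infty$ and $\zeta_{d+1}=\infty$. Then $\epsilon_aq$ is strictly increasing between $\zeta_a$ and $\zeta_{a+1}$. Consequently, all the roots of $q-t$ are real if and only if
\begin{equation}\label{eq:range}
\epsilon_a\,(t-q(\zeta_a))\geq0\qquad(1\leq a\leq d).
\end{equation}
In that case the roots, with multiplicity, are $r_0(t)\leq\cdots\leq r_d(t)$, where $r_a(t)$ is the unique solution of $q=t$ with $\zeta_a\leq r_a(t)\leq\zeta_{a+1}$. Each $\epsilon_ar_a$ is continuous and non-decreasing. Since $d\geq2$, both signs occur in \eqref{eq:range}, which therefore defines a compact interval $[t_-,t_+]$.

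For $t\in[t_-,t_+]$, let $x(t)$ be the point with coordinates $r_a(t)$ in the positions $i_a$ and the prescribed values elsewhere. It lies in $S$, because $S$ is $d$-saturated. So the fiber is homeomorphic to the set of $t\in[t_-,t_+]$ such that
\begin{equation}\label{eq:fiber}
g_j(x(t))>0\ \ (j\in T),\qquad g_j(x(t))\geq0\ \ (j\notin T).
\end{equation}
Whenever these indices lie in $[k-1]$, we have $i_a-1\in T$ exactly if $\epsilon_a=1$, and $i_a\in T$ exactly if $\epsilon_a=-1$. Hence $g_j(x(t))$ is non-decreasing for $j\in T$ and non-increasing for $j\notin T$.

Moreover $t_-=q(\zeta_a)$ for some $a$ with $J_a\subset T$. Then $r_{a-1}(t_-)=\zeta_a=r_a(t_-)$, so the gaps indexed by $J_a$ have sum zero at $t_-$. Thus the strict inequalities in \eqref{eq:fiber} define a set $(t_0,t_+]$ with $t_0\geq t_-$, and the weak ones define a set $[t_-,t_1]$. The fiber is $(t_0,t_1]$, as claimed.

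(b) The set $S_k\setminus S_k^T$ is the union of the $S\cap F_A^\circ$ with $A\supset T$. So the case $i\leq|T|-d$ is Lemma~\ref{lem:faces}(b).

For $T\subset A$, let $U(A,T)$ be the part of $S\cap F_A$ where $g_j>0$ for all $j\in T$. For $j\in T$ there is an exact sequence
\[
\HH_c^{i-1}(U(A\setminus\{j\},T\setminus\{j\}))\to\HH^i_c(U(A,T))\to\HH^i_c(U(A,T\setminus\{j\})).
\]
Induction on $|T|$, starting from Lemma~\ref{lem:faces}(a), gives $\HH^i_c(U(A,T))=0$ for $i\geq|T|+d$. Now take $A=[k-1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
By Proposition~\ref{prop:closed} below, we may assume that $S$ is closed and bounded. If $m_{i,\lambda}(S)\neq0$, then Theorems~\ref{thm:van} and~\ref{thm:davis} give a standard tableau of shape $\lambda$ whose descent set satisfies $i-d<|T|<i+d$. Each row after the first begins just after a descent, and each column after the first begins just after a non-descent. So $\length(\lambda)\leq|T|+1$ and $\lambda_1\leq k-|T|$, which gives both bounds.

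For sharpness, first let $k=i+d$. A non-empty regular fiber of $\pi$ is a compact oriented $i$-manifold whose orientation is reversed by transpositions. Its fundamental class spans a sign representation, and the corresponding partition has length $i+d$.

Next let $k\geq d$, and let $S$ be the preimage of the boundary of a $d$-cube in $\pi(\Real^k)$. By Theorem~\ref{thm:agk}, $S_k$ is homotopy equivalent to a $(d-1)$-sphere. So $m_{d-1,(k)}(S)\neq0$, and the second bound is attained.
\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

We call a quantity \emph{admissible} if it is at most $2^{2^{O(d)}}(sk)^{O(d)}$. A product of a bounded number of admissible quantities is admissible.

\subsection{Reduction to a closed and bounded set in general position}
We order signs by $0<+$ and $0<-$, and sign conditions coordinatewise. For a sign condition $\sigma$ on a family $\cQ$, let $\overline\sigma$ be the closed set of points whose sign condition is at most $\sigma$. It is defined by the inequalities $Q\geq0$ for $Q$ in
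\[
\cQ(\sigma)=\{Q\in\cQ\mid\sigma(Q)\neq-\}\cup\{-Q\mid Q\in\cQ,\ \sigma(Q)\neq+\}.
\]

\begin{proposition}\label{prop:closed}
Given the input of Theorem~\ref{thm:alg}, one can compute with admissible complexity a family $\cQ$ of $O(sk)$ symmetric polynomials of degree at most $d$, over an extension of $\D$ by infinitesimals, and a set $\Sigma$ of sign conditions on $\cQ$, with the following properties. Put $S'=\bigcup_{\sigma\in\Sigma}\overline\sigma$.
\begin{enumerate}[(a)]
\item $S'$ lies in the ball $\Omega=\{\rho p_2\leq1\}$, where $\rho$ is one of the infinitesimals.
\item $\HH^*(S')\cong\HH^*(S)$ as $\Z[\Sym_k]$-modules.
\item The sign condition of every point of $S'$ belongs to $\Sigma$, and every $\sigma\in\Sigma$ has at most $d$ zeros.
\item Each $Q\in\cQ$ involves at most three infinitesimals and is linear in them.
\end{enumerate}
\end{proposition}

\begin{proof}
After multiplication by a positive integer, each $P\in\cP$ is a polynomial over $\D$ in $p_1,\ldots,p_d$. List the realizable sign conditions of these polynomials in $d$ variables. This has complexity $(sd)^{O(d)}$ \cite[Chapter 13]{BPR}. Let $\Sigma_0$ consist of those that satisfy the input formula.

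Take infinitesimals $0<\eps_0\ll\delta_0\ll\cdots\ll\eps_k\ll\delta_k\ll\rho\ll1$. Let $S''$ be the union, over $0\leq j\leq k$ and $\sigma\in\Sigma_0$, of the sets defined by
\[
1-\rho p_2\geq\delta_j,\qquad -\eps_j\leq P\leq\eps_j\ \ (\sigma(P)=0),\qquad\sigma(P)P\geq\delta_j\ \ (\sigma(P)\neq0).
\]
The inclusion of $S^\rho=S\cap\{\rho p_2<1\}$ in $S$ is a homotopy equivalence, by Hardt's theorem applied to $p_2$. A sign condition that is not realized in $S^\rho$ contributes nothing to $S''$, because $\eps_j\ll\delta_j$. So $S''$ is the Gabrielov--Vorobjov approximation of $S^\rho$ with $k+1$ layers. It is homotopy equivalent to $S^\rho$ because $k\geq\dim S^\rho$ \cite[Theorem 1.10]{GV}. By \cite[Theorem 1.3(b)]{BRo}, the equivalence is given by an equivariant map.

Write the distinct atoms in the formula for $S''$ as $Q_j'\geq0$, $1\leq j\leq n$, where $n=O(sk)$. Take further infinitesimals $0<\eta_n\ll\cdots\ll\eta_1\ll\eps_0$. Let $Q_j=Q_j'+\eta_j$ and $\cQ=\{Q_1,\ldots,Q_n\}$, and let $S'$ be defined by the same negation-free formula in the atoms $Q_j\geq0$.

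Introduce the $\eta_j$ one at a time. At each step, the old set is the intersection of a nested family of closed and bounded sets, and the new set is a sufficiently small member of that family. The inclusion is equivariant. It induces an isomorphism in cohomology, by Hardt's theorem and the continuity of cohomology. This gives (a), (b) and (d) for $S'$.

Now regard the $Q_j$ as polynomials in $d$ variables. No $d+1$ of them have a common zero $y$. Otherwise $d+1$ of the $\eta_j$ would lie in the field generated by $y_1,\ldots,y_d$ over the coefficient field of the $Q'_j$, contrary to their algebraic independence.

For each subfamily of at most $d$ members of $\cQ$, including the empty one, compute points meeting every semi-algebraically connected component of its zero set. Find the signs of the $Q_j$ at these points, one $Q_j$ at a time. Let $\Sigma$ consist of the sign conditions that are greater than or equal to one of those found and that satisfy the formula for $S'$. Each has at most $d$ zeros, and $|\Sigma|\leq(nd)^{O(d)}$.

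Since the formula has no negations, $\overline\sigma\subset S'$ for $\sigma\in\Sigma$. Conversely, a non-empty basic closed set contains a component of the zero set of some subfamily of its defining polynomials \cite[Proposition 13.1]{BPR}. So every realizable sign condition is greater than or equal to one of those found. This gives (c), and also $S'=\bigcup_{\sigma\in\Sigma}\overline\sigma$.

Each of these computations involves $d$ variables, at most $d+1$ polynomials and $O(d)$ infinitesimals. Hence the total complexity is admissible.
\end{proof}

From now on we write $S$ for $S'$, and $\R$ for the real closed field over which it is defined.

\subsection{Labelled complexes}
We use the following elementary substitute for complexes of constructible sheaves.

\begin{definition}
A \emph{labelled complex} $L$ is a cochain complex of free abelian groups with a finite homogeneous basis, in which each basis element $e$ carries a pair $(X_e,Y_e)$ of closed semi-algebraic sets, $Y_e\subset X_e\subset\Omega$. We require that $(X_{e'},Y_{e'})\subset(X_e,Y_e)$ whenever $e'$ occurs in the differential of $e$.

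Take a triangulation of $\Omega$ adapted to all the labels in sight. The simplicial coboundary, and the differential of $L$ combined with restriction of cochains, make
\[
\Tot(L)=\bigoplus_eC^*(X_e,Y_e)\otimes e
\]
a double complex. We write $\Hyp^*(L)$ for its total cohomology. The \emph{stalk} $L_x$ is the subquotient complex of $L$ spanned by the $e$ with $x\in X_e\setminus Y_e$.
\end{definition}

We write $[X,Y]$ for the labelled complex with one generator, of degree zero and with label $(X,Y)$, and we put $[X]=[X,\emptyset]$. In a tensor product, $e\otimes f$ has the label
\[
\bigl(X_e\cap X_f,\ (Y_e\cap X_f)\cup(X_e\cap Y_f)\bigr),
\]
so that $(M\otimes L)_x=M_x\otimes L_x$.

An \emph{equivalence} $u:L\to L'$ is a homomorphism of graded groups with two properties. First, $(X_{e'},Y_{e'})\subset(X_e,Y_e)$ whenever $e'$ occurs in $u(e)$. Second, for every $x$ the submatrix $L_x\to L'_x$ is a cochain map and a quasi-isomorphism.

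\begin{lemma}\label{lem:label}
\begin{enumerate}[(a)]
\item If $\HH^{j-\deg e}(X_e,Y_e)=0$ for all $e$, then $\Hyp^j(L)=0$.
\item An equivalence $L\to L'$ induces $\Hyp^*(M\otimes L)\cong\Hyp^*(M\otimes L')$ for every labelled complex $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), filter $\Tot(L)$ by the degree of $e$.

For (b), note that $1\otimes u$ is again an equivalence, because stalks are finite free complexes. So it is enough to treat $u$. As a group, $\Tot(L)$ is the direct sum of one stalk for each open simplex. The map induced by $u$ commutes with the simplicial coboundary by the first property, and with the other differential by the second. Filter by the dimension of the simplex. The graded pieces are sums of stalks, on which the map is a quasi-isomorphism.
\end{proof}

\subsection{A small complex for the pair $(S_k,S_k^T)$}
Fix $T\subset[k-1]$ and put $t=|T|$. For $A\subset[k-1]$ and $I\subset\cQ\cup-\cQ$, let
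\[
X_A=\Omega\cap F_A,\qquad Y_{A,I}=X_A\cap\bigcup_{Q\in I}\{Q\geq0\}.
\]

Let $M$ have a basis element $e_B$ for every $B\subset T$, of degree $t-|B|$ and with label $(X_{T^c\cup B},\emptyset)$. Its differential is the augmented simplicial boundary, which removes one element of $B$. Let $M'$ be the subcomplex where $|B|\leq2d$.

Consider the product poset
\[
\Theta=\{A\subset[k-1]\mid|A|\leq4d\}\times\Sigma .
\]
Its chains $\theta=(\theta_0<\cdots<\theta_r)$ have $r\leq5d$. Let $L$ have a basis element $(\theta;I)$ for every chain $\theta$, with $\theta_0=(A,\sigma)$, and every $I\subset\cQ(\sigma)$. This element has degree $r-|I|$ and label $(X_A,Y_{A,I})$.

The differential of $L$ is that of a tensor product: the coboundary of the order complex of $\Theta$ acts on $\theta$, and the augmented simplicial boundary acts on $I$. Inserting an element into $\theta$ can only decrease $A$ and $\sigma$, and hence can only enlarge $\cQ(\sigma)$. So $L$ is a labelled complex. Let $L'$ be the subcomplex where $|I|\leq11d$.

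\begin{proposition}\label{prop:small}
The rank of $M'\otimes L'$ is admissible, and
\[
\HH^i(S_k,S_k^T)\cong\Hyp^i(M'\otimes L')\qquad\text{for }t-d<i<t+d .
\]
\end{proposition}

\begin{proof}
There are at most $k^{2d}$ choices of $B$, and at most $(2|\cQ|+1)^{11d}$ choices of $I$. For a chain $\theta$, there are at most $k^{4d}|\Sigma|$ choices of its largest $A$ and its smallest $\sigma$. Once these are made, $\theta$ is a subset of a set with at most $2^{4d}3^d$ elements. So the rank is admissible.

Let $E=S\cap\bigcup_{|A|\leq4d}F_A$. We prove the isomorphism in five steps. In Steps 2, 3 and 5 we use a long exact sequence, for which it suffices that the third term vanish in the degrees $t-d,\ldots,t+d$.

\smallskip
\emph{Step 1: $\HH^i(S_k,S_k^T)\cong\Hyp^i(M\otimes[S])$.}
At $x\in\Omega\cap F_A^\circ$, the stalk of $M$ is spanned by the $e_B$ with $A\cap T\subset B\subset T$. It is acyclic unless $T\subset A$, and in that case it is $\Z e_T$. So $1\mapsto e_T$ is an equivalence $[\Omega_k,\Omega_k^T]\to M$. Now tensor with $[S]$.

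\smallskip
\emph{Step 2: $\Hyp^i(M\otimes[S])\cong\Hyp^i(M'\otimes[S])$.}
The generators of $(M/M')\otimes[S]$ have degree at most $t-2d-1$. By Lemma~\ref{lem:faces}(a), their labels have cohomology only in degrees at most $d-1$. So $\Hyp^j((M/M')\otimes[S])=0$ for $j\geq t-d-1$.

\smallskip
\emph{Step 3: $\Hyp^i(M'\otimes[S])\cong\Hyp^i(M'\otimes[E])$.}
The restriction map of double complexes is surjective, with kernel $\Tot(M'\otimes[S,E])$. The generators of $M'\otimes[S,E]$ have degree at least $t-2d$. Their labels have no cohomology in degrees at most $3d+1$, by Lemma~\ref{lem:faces}(b) with $a=4d+1$. So $\Hyp^j(M'\otimes[S,E])=0$ for $j\leq t+d+1$.

\smallskip
\emph{Step 4: $\Hyp^i(M'\otimes[E])\cong\Hyp^i(M'\otimes L)$.}
Let $L_0$ be the cochain complex of the order complex of $\Theta$, where a chain with $\theta_0=(A,\sigma)$ has the label $(F_A\cap\overline\sigma,\emptyset)$. For $x\notin E$, its stalk is zero. For $x\in E$, the set of $(A,\sigma)\in\Theta$ with $x\in F_A\cap\overline\sigma$ has a least element, by Proposition~\ref{prop:closed}(c). So the stalk is the cochain complex of a cone. Sending $1$ to the sum of all vertices is therefore an equivalence $[E]\to L_0$.

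Define $L\to L_0$ by $(\theta;\emptyset)\mapsto\theta$ and $(\theta;I)\mapsto0$ for $I\neq\emptyset$. The stalk $L_x$ is spanned by the $(\theta;I)$, $\theta_0=(A,\sigma)$, such that $x\in X_A$ and
\begin{equation}\label{eq:violated}
I\subset\{Q\in\cQ(\sigma)\mid Q(x)<0\}.
\end{equation}
Those with $x\notin\overline\sigma$ span a subcomplex, and our map is the quotient by it. Filter this subcomplex by the length of $\theta$. For each $\theta$, we obtain the augmented chain complex of the simplex on the non-empty set in \eqref{eq:violated}, which is acyclic. So $L\to L_0$ is an equivalence too. Apply Lemma~\ref{lem:label}(b) to both equivalences.

\smallskip
\emph{Step 5: $\Hyp^i(M'\otimes L)\cong\Hyp^i(M'\otimes L')$.}
The generators of $M'\otimes(L/L')$ have degree at most $t+5d-(11d+1)$, and their labels have dimension at most $4d+1$. So $\Hyp^j(M'\otimes(L/L'))=0$ for $j>t-2d$.
\end{proof}

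We call a pair $(A,I)$ with $|A|\leq4d$ and $|I|\leq11d$ an \emph{index}, and we order indices by inclusion. The number of indices is admissible. To the generator $e_B\otimes(\theta;I)$ with $\theta_0=(A,\sigma)$ we give the index $(A\cap(T^c\cup B),I)$. Then a generator of index $(A,I)$ has the label $(X_A,Y_{A,I})$, and its differential involves only generators of smaller or equal index.

\subsection{Compatible cell decompositions}
A common triangulation of all the labels would be too expensive. We use one small decomposition for each index instead.

Call $\cG=\cG_1\cup\cdots\cup\cG_\nu$, with $\cG_j\subset\R[Z_1,\ldots,Z_j]$ finite, a \emph{stratifying family} if the following conditions hold with respect to $Z_j$, for every $j$:
\begin{itemize}
\item the members of $\cG_j$ have non-zero constant leading coefficients;
\item $\cG_j$ contains the non-zero derivatives of its members;
\item if $j>1$, then $\cG_{j-1}$ contains the non-zero principal subresultant coefficients of all pairs of members of $\cG_j$.
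\end{itemize}
By the generalized Thom lemma (\cite[\S9.1]{BCR}, \cite[Chapter 5]{BPR}), the realizable sign conditions of such a family are the cells of a cylindrical decomposition of $\R^\nu$. Moreover, the closure of a cell is obtained by relaxing its strict inequalities.

The closure of a bounded cell projects onto the closure of a bounded cell in $\R^{\nu-1}$. By Thom's lemma, the fibers are points or closed intervals. So by induction and Smale's theorem, the closure of a bounded cell is contractible.

\begin{lemma}\label{lem:strat}
Let $\nu=8d+1$. One can compute, with admissible complexity, a linear map $\Lambda:\R^k\to\R^\nu$ and a stratifying family $\cG(A,I)$ for every index, such that:
\begin{enumerate}[(a)]
\item $\Lambda$ is injective on $\bigcup_{|A|\leq4d}F_A$;
\item $\Lambda(X_A)$ and $\Lambda(Y_{A,I})$ are unions of cells of $\cG(A,I)$;
\item $\cG(A',I')\subset\cG(A,I)$ whenever $(A',I')\leq(A,I)$;
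\item each $\cG(A,I)$ involves $O(d)$ infinitesimals, and its cardinality and degrees, including the degrees in the infinitesimals, are at most $2^{2^{O(d)}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with
\[
\Lambda(x)=\Bigl(x_1,\ \sum_jg_j(x),\ \sum_jj\,g_j(x),\ \ldots,\ \sum_jj^{8d-1}g_j(x)\Bigr).
\]
By the Vandermonde determinant, no non-zero vector with at most $8d$ non-zero gaps lies in the kernel. This gives (a). For each $A$ with $|A|\leq4d$, choose a rational linear map $\Lambda_A$ from $\R^\nu$ to the span of $F_A$ such that $\Lambda_A\Lambda$ is the identity on that span.

Let $\cF_\nu(A,I)$ consist of the non-zero polynomials in the following list, for all $A'\subset A$, with denominators cleared:
\begin{itemize}
\item the coordinates of $\Lambda\Lambda_{A'}(Z)-Z$;
\item $g_j\circ\Lambda_{A'}$ for $j\in A'$;
\item $Q\circ\Lambda_{A'}$ for $Q\in I\cup\{1-\rho p_2\}$.
\end{itemize}
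This family has $2^{O(d)}$ members of degree at most $d$. It increases with the index, and its signs define $\Lambda(X_A)$ and $\Lambda(Y_{A,I})$.

For $j=\nu,\ldots,1$ we treat all indices together. Choose integers $a_1,\ldots,a_{j-1}$ such that no member of any $\cF_j(A,I)$ has a top-degree homogeneous part vanishing at $(a_1,\ldots,a_{j-1},1)$. They can be chosen one at a time, each between $0$ and the sum of the degrees of all these polynomials, so this search has admissible complexity.

Substitute $Z_l+a_lZ_j$ for $Z_l$, $l<j$, in all polynomials constructed so far, and change $\Lambda$ accordingly. This preserves what was arranged for $Z_{j+1},\ldots,Z_\nu$, and it makes the leading coefficients in $Z_j$ of the members of $\cF_j(A,I)$ constant. Let $\cG_j(A,I)$ consist of these members and all their non-zero derivatives in $Z_j$. If $j>1$, let $\cF_{j-1}(A,I)$ consist of the non-zero principal subresultant coefficients of pairs from $\cG_j(A,I)$.

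These operations preserve inclusions of families, which gives (c). In each of the $\nu$ rounds, a common bound for cardinalities and degrees is raised to a fixed power, which gives (d). An operation on polynomials of such degrees in $O(d)$ variables and infinitesimals costs $2^{2^{O(d)}}$ operations in $\D$.
\end{proof}

\begin{proposition}\label{prop:compute}
One can compute, with admissible complexity, the matrices of a finite complex of free abelian groups whose cohomology is $\Hyp^*(M'\otimes L')$. Its rank and the bit sizes of its entries are admissible.
\end{proposition}

\begin{proof}
Identify the labels with their images under $\Lambda$. For an index $\alpha=(A,I)$ and $m\geq-1$, let $X_\alpha^m$ be the union of $Y_{A,I}$ and the cells of $\cG(\alpha)$ in $X_A$ of dimension at most $m$. This set is closed and bounded. The difference $X_\alpha^m\setminus X_\alpha^{m-1}$ is a topological disjoint union of open $m$-cells. So the corresponding pair has cohomology only in degree $m$, and that group is free. As for CW complexes, the groups
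\[
C_\alpha^m=\HH^m(X_\alpha^m,X_\alpha^{m-1})
\]
form a complex that computes $\HH^*(X_A,Y_{A,I})$, naturally with respect to filtered maps.

If $\alpha'\leq\alpha$, then $X_{\alpha'}^m\subset X_\alpha^m$ by Lemma~\ref{lem:strat}(c). These inclusions induce cochain maps $C_\alpha^*\to C^*_{\alpha'}$ that are compatible with composition. We may therefore form the double complex
\begin{equation}\label{eq:final}
\bigoplus_eC^*_{\alpha(e)}\otimes e,
\end{equation}
where $e$ runs over the basis of $M'\otimes L'$ and $\alpha(e)$ is its index.

To identify its cohomology, take a triangulation adapted to all the cells of all the labels. The algorithm does not compute this triangulation. The set $X^m_\alpha$ lies in the union of $Y_{A,I}$ and the simplicial $m$-skeleton of $X_A$. This gives quasi-isomorphisms $C^*(X_A,Y_{A,I})\to C^*_\alpha$. They commute with the restriction maps, since all maps are induced by inclusions. Filtering by the degree of $e$, we see that \eqref{eq:final} is quasi-isomorphic to $\Tot(M'\otimes L')$.

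It remains to find the matrices. For each $\alpha$, cylindrical decomposition \cite[Chapter 11]{BPR} lists the cells of $\cG(\alpha)$, with their sign conditions and dimensions, with complexity $2^{2^{O(d)}}$. Order the cells by their sign conditions, and let $\Delta^m_\alpha$ be the order complex of the cells in $X_\alpha^m$.

Sending each open simplex of $X_\alpha^m$ to the cell containing it is a map of posets. The preimage of the set of cells less than or equal to a given one is a triangulation of the closure of that cell, and so it is contractible. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, we obtain homotopy equivalences $X_\alpha^m\to\Delta_\alpha^m$. They are compatible with increasing $m$. They also carry the inclusion $X_{\alpha'}^m\subset X_\alpha^m$ to the diagram
\begin{equation}\label{eq:zigzag}
\Delta^m_{\alpha'}\longleftarrow\Delta^m_{\alpha,\alpha'}\subset\Delta^m_\alpha .
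\end{equation}
Here $\Delta^m_{\alpha,\alpha'}$ is the order complex of the cells of $\cG(\alpha)$ in $X^m_{\alpha'}$, and the left arrow forgets signs. The fiber lemma applies to $\Delta^m_{\alpha,\alpha'}$ as well, so this arrow is a homotopy equivalence.

Thus the groups $C_\alpha^m$, their differentials and the maps $C_\alpha^*\to C_{\alpha'}^*$ are determined by explicit simplicial complexes and maps of size $2^{2^{O(d)}}$. Using Smith normal forms \cite{KB}, choose a basis of each $C_\alpha^m$ once and for all. Then compute the matrices of the maps, inverting the isomorphism given by the left arrow of \eqref{eq:zigzag}. Each matrix costs $2^{2^{O(d)}}$ bit operations, and the number of matrices is admissible.
\end{proof}

\subsection{Algorithm for computing the integral cohomology}

\begin{algorithm}\label{alg:main}
The input and the output are as in Theorem~\ref{thm:alg}.
\begin{enumerate}[1.]
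\item Compute $\cQ$ and $\Sigma$ by Proposition~\ref{prop:closed}.
\item Compute the families $\cG(A,I)$ by Lemma~\ref{lem:strat}.
\item For each $T\subset[k-1]$ with fewer than $d$ runs:
\begin{enumerate}[(i)]
\item construct the complex \eqref{eq:final};
\item find its cohomology groups $G^i_T$, for $|T|-d<i<|T|+d$, from the Smith normal forms of its differentials;
\item compute $\beta(T)$ and the non-zero $\kappa(\lambda,T)$ by Lemma~\ref{lem:tableaux}.
\end{enumerate}
\item With all other $G_T^i$ taken to be zero, output the groups $\bigoplus_T(G^i_T)^{\beta(T)}$ and the non-zero numbers $\sum_T\kappa(\lambda,T)\operatorname{rank}G^i_T$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Theorem~\ref{thm:van} and Propositions~\ref{prop:small} and~\ref{prop:compute}, we have $G_T^i\cong\HH^i(S_k,S_k^T)$ for all $i$ and $T$. So Algorithm~\ref{alg:main} is correct, by Theorem~\ref{thm:davis} and Proposition~\ref{prop:closed}(b).

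Step 3 treats at most $2k^{d-2}$ sets $T$. Smith normal forms can be computed in polynomially many bit operations \cite{KB}, so Step 3(ii) has admissible complexity. The remaining steps were bounded above.

Suppose that $\D=\Z$. The integer coefficients of $\Lambda$, of the coordinate changes, and of the numerators and denominators of the $\Lambda_A$ have at most $2^{O(d)}\log(sk)$ bits. The bounds for subresultants, sample points and cylindrical decomposition in \cite{BPR} then show that all integers in the algebraic steps have at most $2^{2^{O(d)}}(\tau+\log(sk))$ bits. The other steps were already counted in bit operations. This gives the bound on the bit complexity.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{From several blocks of variables to one}

\begin{lemma}\label{lem:blocks}
Divide $k$ variables into $b$ blocks, and let $p_{j,m}$ be the $m$-th power sum of the $j$-th block, $1\leq m\leq4$. Let $V\subset\Real^k$ be a compact set defined by a negation-free formula with $s$ distinct atoms $f\leq0$, where each $f$ is a polynomial of degree at most $e$ in the $p_{j,m}$. Then there is a set $S\subset\Real^k$, defined by at most $s$ polynomials in $\Z[X_1,\ldots,X_k]^{\Sym_k}_{\leq5eb}$, such that $\HH^*(V)$ is a direct summand of $\HH^*(S)$.
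\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_b$ be the Lagrange polynomials for the nodes $1,\ldots,b$. Let $a\in\Real^k$ have $a_i=j$ for $i$ in the $j$-th block. For $\eps>0$, put
\[
G_{j,m}=\eps^{-m}\sum_{i=1}^k(X_i-j)^m\ell_j(X_i)^5 .
\]
This polynomial is symmetric and has degree at most $5b$. As $\eps\to0$, we have $G_{j,m}(a+\eps z)\to p_{j,m}(z)$ uniformly on compact sets.

In the formula for $V$, replace each atom $f\leq0$ by $f$, each conjunction by a maximum and each disjunction by a minimum. This gives a continuous function $\psi$ with $V=\{\psi\leq0\}$. Choose a compact neighborhood $U$ of $V$ that retracts onto $V$, and $\eta>0$ such that $\psi>2\eta$ on the boundary of $U$.

Let $\widehat f$ be obtained from $f$ by substituting $G_{j,m}$ for $p_{j,m}$. For small $\eps$ we have $|\widehat f(a+\eps z)-f(z)|<\eta$ on $U$, for every atom. We may perturb the symmetric polynomials $\widehat f$ so that this remains true and each $\widehat f-\eta$ has rational coefficients. Define $S$ by the same formula in the atoms $\widehat f-\eta\leq0$, with denominators cleared.

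In the coordinates $z$, the set $S$ contains $V$ and misses the boundary of $U$. So $S\cap U$ is open and closed in $S$, and it retracts onto $V$.
\end{proof}

\subsection{The lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Put $n=\lfloor\max(s,k)/d\rfloor$ and $r=\lfloor cd\rfloor$. Then $n,r\geq1$ and $N=n^r$. All implied constants below are absolute.

By the finiteness theorem for closed semi-algebraic sets \cite[Theorem 2.7.2]{BCR}, the set $\mathcal{X}_N$ of Example~\ref{eg:tel} is defined by one fixed negation-free formula. Its atoms are weak polynomial inequalities in $(h,u,v,w,N)$ and the three conditions $h\in\Z$, $u\in\Z$, $v\in\Z$. Each of the four real coordinates of $w$ will be a block of size one. We replace each of $h,u,v$ by its own $r$ blocks of new variables. We describe the replacement for $u$.

\smallskip
\emph{Case $k\geq s$.} Take $r$ blocks of $n$ variables, and substitute $u=\sum_{j=1}^rn^{j-1}p_{j,1}$. Let $\vartheta$ be the sum of $z^2(1-z)^2$ over these $rn$ variables, which is linear in the $p_{j,m}$. Add the constraint $\vartheta\leq rn$, and replace the atom $u\in\Z$ by $\vartheta\leq0$.

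\smallskip
\emph{Case $s>k$.} Take $r$ blocks with one variable $z_j$ each, and substitute $u=\sum_{j=1}^rn^{j-1}z_j$. Add the constraint $\sum_jz_j^2\leq rn^2$, and replace the atom $u\in\Z$ by $\bigwedge_j\bigvee_{m=0}^n(m\leq z_j\leq m)$.

\smallskip
In both cases the new condition implies $u\in\Z$. Also, every integer $u\in[0,N]$ comes from a point that satisfies the new condition, by expansion in base $n$ with digits $0,\ldots,n$. Choose such points and join consecutive ones by segments. This gives a continuous lift of $u\in[0,N]$ to the new variables. The lift stays in $[0,1]^{rn}$, respectively in $[0,n]^r$, so it satisfies the added constraint.

The resulting formula therefore defines a compact set $V$ with a map $V\to\mathcal{X}_N$ that has a continuous section. So $\HH^2(\mathcal{X}_N)$ is a direct summand of $\HH^2(V)$.

In the first case we reduce further to one atom. The formula has bounded size, and we write it as $\bigvee_a\bigwedge_l(f_{al}\leq0)$. Add a block of size one with variable $\xi_{al}$ for each pair $(a,l)$, and use the single inequality
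\[
\sum_{a,l}(\xi_{al}^4-f_{al}^2)^2+\prod_a\sum_l(f_{al}+\xi_{al}^2)^2\leq0 .
\]
It defines a compact set that projects onto $V$, with the section $\xi_{al}=|f_{al}|^{1/2}$. So its cohomology still has the required summand.

We now have $O(r)$ blocks, and atoms of bounded degree in the $p_{j,m}$. The first case uses $O(rn)$ variables and one atom. The second uses $O(r)$ variables and $O(rn)$ atoms. If $c$ is small enough, these numbers are at most $k$ and $s$, respectively. Put any unused variables into one more block, and force them to vanish using the sum of their squares. In the first case, this sum is added to the left side of the single inequality. Lemma~\ref{lem:blocks} now gives the required set $S$, defined in degree $O(r)$. This degree is at most $d$ if $c$ is small enough.

\smallskip
(b) Let $k=d$. The image of $\pi$ has non-empty interior, so from $d$ alone we can compute a rational cube $\prod_j[a_j,a_j+\gamma]$, $\gamma>0$, inside it. Given a simple graph on $\{1,\ldots,n\}$, define $S\subset\Real^d$ by
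\[
\bigwedge_{j<j'}\ \bigvee_{u,v\text{ adjacent}}\bigl(p_j=a_j+\gamma u/n\ \wedge\ p_{j'}=a_{j'}+\gamma v/n\bigr).
\]
Then $b_0(S)\neq0$ if and only if the graph has a clique of size $d$. The length of this input is $n^{O(1)}$ times a computable function of $d$. Under the Exponential Time Hypothesis, cliques of size $d$ cannot be detected in time $f(d)n^{o(d)}$ with $f$ computable \cite{CHKX}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold} V.~I. Arnold, \emph{Hyperbolic polynomials and Vandermonde mappings}, Funct. Anal. Appl. \textbf{20} (1986).

\bibitem{Basu03} S.~Basu, \emph{Computing the Betti numbers of arrangements via spectral sequences}, J. Comput. System Sci. \textbf{67} (2003).

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{BR17} S.~Basu and C.~Riener, \emph{Efficient algorithms for computing the Euler--Poincar\'e characteristic of symmetric semi-algebraic sets}, Contemp. Math. \textbf{697} (2017); arXiv:1608.06828.

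\bibitem{BR18} S.~Basu and C.~Riener, \emph{On the equivariant Betti numbers of symmetric definable sets: vanishing, bounds and algorithms}, Selecta Math. \textbf{24} (2018); arXiv:1610.04946.

\bibitem{BR20} S.~Basu and C.~Riener, \emph{On the isotypic decomposition of cohomology modules of symmetric semi-algebraic sets: polynomial bounds on multiplicities}, Int. Math. Res. Not. (2020); arXiv:1503.00138.

\bibitem{BR22} S.~Basu and C.~Riener, \emph{Vandermonde varieties, mirrored spaces, and the cohomology of symmetric semi-algebraic sets}, Found. Comput. Math. \textbf{22} (2022); arXiv:1812.10994.

\bibitem{BRo} S.~Basu and A.~Rosenblum, \emph{Equivariance in approximation by compact sets}, arXiv:2312.16647.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj and G.~Xia, \emph{Strong computational lower bounds via parameterized complexity}, J. Comput. System Sci. \textbf{72} (2006).

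\bibitem{Davis87} M.~W. Davis, \emph{The homology of a space on which a reflection group acts}, Duke Math. J. \textbf{55} (1987).

\bibitem{Davis08} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{GV} A.~Gabrielov and N.~Vorobjov, \emph{Approximation of definable sets by compact families, and upper bounds on homotopy and homology}, J. Lond. Math. Soc. \textbf{80} (2009); arXiv:0710.3028.

\bibitem{Givental} A.~B. Givental, \emph{Moments of random variables and the equivariant Morse lemma}, Russian Math. Surveys \textbf{42} (1987).

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979).

\bibitem{Kostov} V.~P. Kostov, \emph{On the geometric properties of Vandermonde's mapping and on the problem of moments}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{112} (1989).

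\bibitem{LS} A.~Lien and R.~Schabert, \emph{Shellable slices of hyperbolic polynomials and the degree principle}, arXiv:2402.05702.

\bibitem{Quillen} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978).

\bibitem{Riener} C.~Riener, \emph{On the degree and half-degree principle for symmetric polynomials}, J. Pure Appl. Algebra \textbf{216} (2012).

\bibitem{RSV} C.~Riener, R.~Schabert and T.~X. Vu, \emph{Deciding connectivity in symmetric semi-algebraic sets}, arXiv:2503.12275.

\bibitem{SS} J.~T. Schwartz and M.~Sharir, \emph{On the ``piano movers'' problem. II}, Adv. in Appl. Math. \textbf{4} (1983).

\bibitem{Smale} S.~Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957).

\bibitem{Solomon} L.~Solomon, \emph{A decomposition of the group algebra of a finite Coxeter group}, J. Algebra \textbf{9} (1968).

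\bibitem{Spanier} E.~H. Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem{Timofte} V.~Timofte, \emph{On the positivity of symmetric polynomial functions. I}, J. Math. Anal. Appl. \textbf{284} (2003).

\end{thebibliography}

\end{document}
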